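# Capturing Polytime Random Functions Through Herbrand's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Dal Lago, Davoli, Oitavem and Pistone proved that the random functions which are $\Sigma^b_1$-representable in the bounded theory $R\Sigma^b_1\text{-NIA}$ are exactly those computed by polytime probabilistic Turing machines. We give a short, self-contained proof. To pass from proofs to machines, we apply Herbrand's theorem once and repair a table of witnesses, which needs polynomially many repairs because a fixed term can take only polynomially many values. To pass from machines to formulas, we generate computations one bit at a time, so that the theory need not prove anything about machines or codes.

## 1 Introduction

Complexity classes are defined through machines and clocks, yet logic can often describe them without either. Cobham [9] did this for polynomial time by restricting recursion, and Buss [7] by restricting induction. Ferreira [12] developed a theory of the latter kind over binary strings.

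Antonelli et al. [2] extended this line to randomized computation. They added a predicate $\mathtt{Flip}$, read as a source of random bits, to Ferreira's theory, and showed that the resulting theory captures the polytime random functions [2, Theorem 3.2]. Their characterizations of $\mathbf{PP}$ and $\mathbf{BPP}$ rest on this theorem.

The original proof is long. It passes through a function algebra $\mathcal{POR}$, a typed $\lambda$-calculus, an intuitionistic theory, realizability, the elimination of Markov's principle, Parikh's theorem and a chain of machine simulations. We prove the same statement without these tools. Beyond routine facts about Turing machines, we use only the basic form of Herbrand's theorem, whose proof from compactness we recall.

Our contributions are the following.

- We extract a polytime algorithm from a proof by counting the values of terms. This is in Section 4.
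- We represent every polytime machine using a single lemma proved inside the theory. This is in Section 5.
- We recover the characterization of $\mathcal{POR}$ [2, Theorem 3.1], which the main proof no longer needs. This is in Appendix A.

The results of [2] on provable error bounds and polynomial identity testing are a separate matter, and we do not revisit them.

**Related Work.** The harder direction of the theorem is a relativized form of Buss's witnessing theorem [7, 13]. Citing that theorem would leave the difficulty inside the citation, so we prove what we need. Section 6 compares our argument with the known ones.

Correcting provisional Skolem functions on counterexamples is the idea of Hilbert's $\varepsilon$-substitution method [1]. It reappears in update procedures [6] and learning-based realizability [4]. Pudlák [14] analysed $S^1_2$ through computations with polynomially many counterexamples. The bit recursion principle of Section 5 is a string version of the scheme $\Sigma^B_0$-BIT-REC of Cook and Nguyen [10], and coding a run as a sequence of equal blocks is standard. Sampling an oracle on demand is folklore and is also used in [2]. To our knowledge, what is new is the polynomial bound on the substitution process by counting values, and the resulting proof.

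## 2 On the Witnessing of Bounded Induction

A Skolem function for a $\Sigma^b_1$-formula solves an $\mathbf{NP}$ search problem, so we cannot expect to compute it efficiently. By Herbrand's theorem, however, a proof needs it to be correct only on finitely many terms. We may therefore start with a function that knows no witnesses. Whenever it fails on one of these terms, the failure exhibits a witness, which we record.

Recording a witness can change the values of other terms and cause new failures. The process is nevertheless short. Induction on notation up to a string $a$ inspects only the prefixes of $a$, and the Skolem function for this induction has only to choose among them. A recorded witness never changes. So each Skolem function has few possible values on given arguments, and the same then holds for each fixed term. This is where the restriction to induction on notation is used: ordinary induction up to $a$ would offer exponentially many choices.

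## 3 Bounded Arithmetic and Polytime Random Functions

### 3.1 The Theory and Its Semantics

We recall the setting of [2]. Let $\mathbb S=\{0,1\}^*$ and $\mathbb O=\{0,1\}^{\mathbb S}$. Let $\mu$ be the measure on $\mathbb O$ under which the bits $\omega(\sigma)$ are independent and fair. The letters $b,c$ range over the bits $0,1$.

**The Language $\mathcal{RL}$.** Terms are built from variables and $\epsilon,0,1$ by concatenation $ts$ and by $t\times s$, which denotes $|s|$ copies of $t$. The atomic formulas are $t=s$, $t\subseteq s$ ("$t$ is a prefix of $s$") and $\mathtt{Flip}(t)$. We identify a string with the closed term naming it, and abbreviate:

$$t\preceq s:=\ 1\times t\subseteq 1\times s,\qquad t\equiv s:=\ 1\times t=1\times s,\qquad t\subseteq^* s:=\ \exists e.\,(e\subseteq s\wedge et\subseteq s).$$

These say that $|t|\le|s|$, that $|t|=|s|$, and that $t$ is a subword of $s$.

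A formula is $\Sigma^b_0$ if all its quantifiers are *subword quantifiers*, $\exists x\subseteq^*t$ or $\forall x\subseteq^*t$. It is $\Sigma^b_1$ if it has the form $\exists z_1\preceq t_1\dots\exists z_n\preceq t_n.F$, with $n\geq0$ and $F$ in $\Sigma^b_0$. As usual, a variable does not occur in its own bound.

**The Semantics.** For $\omega\in\mathbb O$, let $\mathbb S_\omega$ be the standard structure on $\mathbb S$ in which $\mathtt{Flip}(\sigma)$ means $\omega(\sigma)=1$. For a sentence $F$, put $[\![F]\!]=\{\omega\mid\mathbb S_\omega\models F\}$.

**The Bounded Theory.** We write $\mathsf{RS}$ for $R\Sigma^b_1\text{-NIA}$. Its *basic axioms* are

$$x\epsilon=x,\qquad x(yb)=(xy)b,\qquad x\times\epsilon=\epsilon,\qquad x\times yb=(x\times y)x,$$

$$x\subseteq\epsilon\leftrightarrow x=\epsilon,\qquad x\subseteq yb\leftrightarrow x\subseteq y\vee x=yb,$$

$$xb=yb\to x=y,\qquad x0\ne y1,\qquad xb\neq\epsilon.$$

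For each $\Sigma^b_1$-formula $B$, possibly with parameters, it also has the induction axiom

$$B(\epsilon)\wedge\forall u.\big(B(u)\to B(u0)\wedge B(u1)\big)\to\forall u.B(u).$$

Every $\mathbb S_\omega$ is a model of $\mathsf{RS}$.

### 3.2 Characterizing Polytime Random Functions

A *random function* maps $\mathbb S^k$ to the set $\mathbb D(\mathbb S)$ of probability distributions on $\mathbb S$. It belongs to $\mathbf{RFP}$ if it gives the output distributions of a probabilistic Turing machine (PTM) that uses fair coins and halts in polynomial time on every run.

**Definition 1.** A random function $f$ is *$\Sigma^b_1$-representable in $\mathsf{RS}$* if there is a $\Sigma^b_1$-formula $G(\vec x,y)$ such that:

1. $\mathsf{RS}\vdash\forall\vec x.\exists!y.G(\vec x,y)$;
2. $f(\vec\sigma)(\tau)=\mu([\![G(\vec\sigma,\tau)]\!])$ for all $\vec\sigma,\tau$.

**Theorem 3.1** (Antonelli et al.). *A function $f:\mathbb S^k\to\mathbb D(\mathbb S)$ is $\Sigma^b_1$-representable in $\mathsf{RS}$ if and only if $f\in\mathbf{RFP}$.*

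Call $g:\mathbb S^k\times\mathbb O\to\mathbb S$ a *polytime oracle function* if a deterministic Turing machine with oracle $\omega$ computes $g(\vec\sigma,\omega)$ within a polynomial time bound that does not depend on $\omega$. The theorem follows from three lemmas. The first two are proved in Sections 4 and 5.

**Lemma 3.2** (Witnessing). *Let $A(\vec x,\vec y)$ be $\Sigma^b_0$, and suppose $\mathsf{RS}\vdash\forall\vec x.\exists\vec y.A$. Then there are polytime oracle functions $\vec g$ such that $\mathbb S_\omega\models A(\vec\sigma,\vec g(\vec\sigma,\omega))$ for all $\vec\sigma,\omega$.*

**Lemma 3.3** (Representation). *For every polytime oracle function $g$ there is a $\Sigma^b_1$-formula $G$ such that $\mathsf{RS}\vdash\forall\vec x.\exists!y.G(\vec x,y)$ and, for all $\vec\sigma,\tau$,*

$$[\![G(\vec\sigma,\tau)]\!]=\{\omega\mid g(\vec\sigma,\omega)=\tau\}.\tag{1}$$

**Lemma 3.4** (Sampling). *A random function $f$ is in $\mathbf{RFP}$ if and only if some polytime oracle function $g$ satisfies $f(\vec\sigma)(\tau)=\mu\{\omega\mid g(\vec\sigma,\omega)=\tau\}$ for all $\vec\sigma,\tau$.*

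*Proof.* Given a PTM, use $\omega(1^i)$ as its $i$-th coin.

Conversely, take a machine for $g$. By storing answers, we may assume it never repeats a query. Answer each query with a fresh coin. A run with $n$ queries then has probability $2^{-n}$. The oracles producing that run are those with prescribed values on $n$ distinct strings, and they also form a set of measure $2^{-n}$. Now sum over the runs with output $\tau$. ∎

*Proof of Theorem 3.1.* If $f\in\mathbf{RFP}$, take $g$ from Lemma 3.4. The formula given by Lemma 3.3 represents $f$.

Conversely, let $G$ represent $f$. Move its bounds into the matrix, so that $G$ becomes $\exists\vec z.A(\vec x,y,\vec z)$ with $A$ in $\Sigma^b_0$. Lemma 3.2, applied to the tuple $y,\vec z$, gives a polytime oracle function $g$ with $\mathbb S_\omega\models G(\vec\sigma,g(\vec\sigma,\omega))$. Since $\mathbb S_\omega\models\mathsf{RS}$, no other value satisfies $G$. Thus (1) holds, and $f\in\mathbf{RFP}$ by Lemma 3.4. ∎

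## 4 From Proofs to Machines

We use the following form of Herbrand's theorem.

**Proposition 4.1** (Herbrand). *Let $\Gamma$ be a set of quantifier-free formulas in a language with a constant, and let $F(\vec x,\vec y)$ be quantifier-free. Suppose the universal closures of $\Gamma$ imply $\forall\vec x.\exists\vec y.F$. Then finitely many instances of formulas in $\Gamma$ imply some finite disjunction $\bigvee_jF(\vec x,\vec t_j)$, where all substituted terms have their variables among $\vec x$.*

*Proof.* Otherwise, by compactness, some structure and assignment satisfy all these instances and all formulas $\neg F(\vec x,\vec t\,)$. The substructure generated by the values of $\vec x$ then satisfies the closures of $\Gamma$ and refutes $\exists\vec y.F$. ∎

We now prove Lemma 3.2. Fix a derivation of $\forall\vec x.\exists\vec y.A$.

**Skolemizing the Axioms.** The derivation uses induction for finitely many formulas $B$. Write each as

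$$B(\vec v,u)=\exists\vec z.\,D_B(\vec v,u,\vec z),$$

where all free variables are shown and the $\Sigma^b_0$-formula $D_B$ includes the bounds on $\vec z$. In $\mathbb S_\omega$, any $\vec z$ satisfying $D_B$ has length polynomial in that of $\vec v,u$.

Add new function symbols $\vec w_B$, called *table symbols*, and put $\hat B(\vec v,u):=D_B(\vec v,u,\vec w_B(\vec v,u))$. Consider the axioms

$$D_B(\vec v,u,\vec z)\to\hat B(\vec v,u),\tag{W}$$

$$\hat B(\vec v,\epsilon)\wedge\forall u\subseteq^*a.\big(\hat B(\vec v,u)\to\hat B(\vec v,u0)\wedge\hat B(\vec v,u1)\big)\to\hat B(\vec v,a).\tag{I}$$

Here axioms are read as universally closed. By logic alone, (W) gives $B\leftrightarrow\hat B$, and (I) then gives induction for $B$.

Only subword quantifiers occur in (W), (I) and $A$. We remove them from the inside out, reading $\forall$ as $\neg\exists\neg$. If $F$ is quantifier-free, then $\exists e\subseteq^*t.F(\vec p,e)$ is logically equivalent to $\exists e.\exists e'.K(t,\vec p,e,e')$, where

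$$K(a,\vec p,e,e'):=\ e'\subseteq a\wedge e'e\subseteq a\wedge F(\vec p,e).$$

Add two function symbols $s,s'$, called *search symbols*, with the axiom

$$K(a,\vec p,e,e')\to K\big(a,\vec p,s(a,\vec p),s'(a,\vec p)\big).\tag{S}$$

Replace the quantified formula by $K(t,\vec p,s(t,\vec p),s'(t,\vec p))$, which is equivalent to it under (S).

Apply Proposition 4.1 to the basic axioms, the axioms (S), and the quantifier-free translations of (W), (I) and $A$. We obtain a finite set $H$ of instances of (W) and finitely many tuples of terms $\vec t_j$, all with variables among $\vec x$, such that:

> $(\star)$ In any structure satisfying the basic axioms, (S) and (I), any assignment to $\vec x$ that satisfies $H$ also satisfies some $A(\vec x,\vec t_j)$.

These finite data depend only on the derivation, and are built into the algorithm.

**Tables of Witnesses.** Fix an oracle $\omega$. A *table* is a finite partial map which assigns to a *key* $(B,\vec\rho)$ an *entry* $\vec\beta$ with $\mathbb S_\omega\models D_B(\vec\rho,\vec\beta)$. A table determines an expansion of $\mathbb S_\omega$, as follows.

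- The value of $\vec w_B(\vec\rho)$ is the entry at $(B,\vec\rho)$. If there is none, it is a tuple of empty strings.
- The search symbols are interpreted in the order of their introduction. The pair $s(a,\vec p),s'(a,\vec p)$ is the first pair of subwords of $a$, in a fixed search order, that satisfies $K$. If there is none, it is $\epsilon,\epsilon$.

For every table, this expansion satisfies the basic axioms. It satisfies (S), because any $e,e'$ satisfying $K$ are subwords of $a$. It satisfies (I) whatever predicate $\hat B$ defines, as one sees by following the prefixes of $a$. Only (W) can fail.

A string of length $n$ has at most $(n+1)^2$ subwords. Hence, by induction on the order of introduction of the symbols, each fixed term or $\Sigma^b_0$-formula can be evaluated with oracle $\omega$ in time polynomial in the size of its arguments and of the table.

**The Algorithm.** On input $\vec\sigma$, assign $\vec\sigma$ to $\vec x$, start with the empty table, and repeat the following round.

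1. If all formulas in $H$ are true, output the value of a tuple $\vec t_j$ satisfying $A(\vec x,\vec t_j)$, and stop. There is such a tuple by $(\star)$.
2. Otherwise, take a false formula $D_B(\vec r,\vec r\,')\to\hat B(\vec r)$ in $H$. Let $\vec\rho,\vec\beta$ be the current values of the terms $\vec r,\vec r\,'$. Enter $\vec\beta$ at the key $(B,\vec\rho)$.

In the second case $D_B(\vec\rho,\vec\beta)$ is true, so the entry is legitimate. The key had no entry before, since otherwise $\hat B(\vec\rho)$ would have been true. Thus every round that does not stop fills a new key, and no entry is ever overwritten. Any output is correct, because $A$ contains no new symbols.

**Counting the Rounds.** For a term $t(\vec x)$, let $V(t)$ be the set of values it takes during the whole run. We claim that the number of strings in $V(t)$ and their lengths are bounded by a polynomial in $|\vec\sigma|$ that does not depend on $\omega$.

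We use induction on $t$. The claim is clear for variables and constants. Let $t=h(r_1,\dots,r_n)$. By the induction hypothesis, the arguments take polynomially many tuples of values, each of polynomial length. On any one such tuple, over the whole run:

- a symbol of $\mathcal{RL}$ takes one value, of polynomial length;
- a search symbol takes only subwords of its first argument as values;
- a table symbol takes at most two values, namely $\epsilon$ and a component of the permanent entry, whose length is polynomial by the bounds in $D_B$.

This proves the claim.

Every key filled by the algorithm comes from the values of one of the finitely many tuples $\vec r$ in $H$. By the claim there are only polynomially many such keys. So the algorithm stops after polynomially many rounds, its table has polynomial size, and each round takes polynomial time. This proves Lemma 3.2. ∎

## 5 From Machines to Formulas

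Lemma 3.3 asks the theory to prove only that $G$ has a unique value. That this value is the correct one may be checked in the standard structures. We therefore use a form of definition whose uniqueness is provable regardless of what it computes.

**Generating a String Bit by Bit.** For a $\Sigma^b_0$-formula $\Phi(\vec x,u)$, define the $\Sigma^b_0$-formula

$$\mathrm{Gen}(w):=\ \forall u\subseteq^*w.\big((u0\subseteq w\to\neg\Phi(u))\wedge(u1\subseteq w\to\Phi(u))\big).$$

It says that each bit of $w$ is the truth value of $\Phi$ on the preceding bits. We leave the parameters $\vec x$ implicit.

**Lemma 5.1.** $\mathsf{RS}\vdash\forall\vec x.\forall z.\exists!w.\,(w\equiv z\wedge\mathrm{Gen}(w))$.

*Proof.* We reason in $\mathsf{RS}$. The following facts are proved in turn by induction on $x$, directly from the basic axioms:

- (a) $\epsilon x=x$, $\ \epsilon\subseteq x$ and $x\subseteq x$. Consequently, every prefix is a subword.
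- (b) $ub\subseteq x\to u\subseteq x$.
- (c) $x=\epsilon\vee\exists v\subseteq^*x.(x=v0\vee x=v1)$.

By (a) and (b), the bound on $u$ in $\mathrm{Gen}$ is redundant. By the basic axioms, $ub\subseteq wc$ holds exactly when either $ub\subseteq w$, or $u=w$ and $b,c$ are the same bit. Hence

$$\mathrm{Gen}(\epsilon),\qquad\mathrm{Gen}(w0)\leftrightarrow\mathrm{Gen}(w)\wedge\neg\Phi(w),\qquad\mathrm{Gen}(w1)\leftrightarrow\mathrm{Gen}(w)\wedge\Phi(w).\tag{2}$$

Since $1\times vb=(1\times v)1$, we also have

$$vb\not\equiv\epsilon,\qquad vb\equiv zc\leftrightarrow v\equiv z.\tag{3}$$

For existence, use induction on $z$ in $\exists w\preceq z.(w\equiv z\wedge\mathrm{Gen}(w))$. Start with $w=\epsilon$. At each step append $1$ if $\Phi(w)$ holds, and $0$ otherwise. This works by (2) and (3), and $w\equiv z$ implies $w\preceq z$ by (a).

For uniqueness, fix $w,w'$ and use induction on $z$ in the statement:

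> Any prefixes $u$ of $w$ and $u'$ of $w'$ with $u\equiv z\equiv u'$, $\mathrm{Gen}(u)$ and $\mathrm{Gen}(u')$ are equal.

This is $\Sigma^b_0$, since prefixes are subwords. For $z=\epsilon$, (c) and (3) give $u=\epsilon=u'$. For $zc$, they give $u=vb$ and $u'=v'b'$ with $v\equiv z\equiv v'$. By (b) and (2), the induction hypothesis applies to $v,v'$, so $v=v'$. By (2), both $b$ and $b'$ are the truth value of $\Phi(v)$. So $u=u'$, which completes the induction. Finally, take $u=w$ and $u'=w'$. ∎

We now prove Lemma 3.3. Fix a polytime oracle function $g$ with $k$ string arguments.

**Stack Machines.** We compute $g$ on a machine with registers $r_0,\dots,r_m$ holding binary strings, where $m>k$. Register $r_0$ names the current instruction. Initially it holds $q_0$, the next $k$ registers hold the input, and the others are empty. The output is left in $r_m$. An instruction does one of the following:

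- append a bit to a register;
- remove the last bit of a register, branching on that bit or on emptiness;
- branch on the oracle's value at the content of a register;
- halt, after which the configuration repeats forever.

Such machines simulate oracle Turing machines with polynomial overhead. One cuts each tape at its head into two stacks and writes tape symbols as bit blocks of fixed length. Inputs, queries and output are converted between this format and plain binary in linear time.

The transitions are given by finitely many *rules* "$\vec s\mapsto\vec s\,'$ if $E$". Here $\vec s,\vec s\,'$ are tuples of terms in variables $\vec r$, and the guard $E$ is quantifier-free. For example, removing a final $0$ and receiving a positive oracle answer are described by

$$(q,r_10,r_2,\dots)\mapsto(q',r_1,r_2,\dots),\qquad(q,r_1,r_2,\dots)\mapsto(q',r_1,r_2,\dots)\ \text{ if }\mathtt{Flip}(r_1),$$

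where $q,q'$ are constant strings. When a rule applies, its variables stand for subwords of the current registers.

**Coding a Run.** Choose a term $\ell(\vec x)$ whose length exceeds the running time and the lengths of all register contents, for every oracle. A sufficiently long $\times$-product of copies of $11x_1\cdots x_k$ will do. Code a configuration by

$$\langle r_0,\dots,r_m\rangle=p_01r_0\cdots p_m1r_m,$$

where $p_i$ is the string of zeros that gives $p_i1r_i$ length $|\ell|$. This coding is injective. Every code has length $N=|d|$, where the term $d$ is the concatenation of $m+1$ copies of $\ell$.

We may use $\langle\vec s\,\rangle$ as a term in an atomic formula without leaving $\Sigma^b_0$. To do so, write it out, quantify the paddings by $\exists p_i\subseteq^*0\times\ell$, and add the conjuncts $p_i1s_i\equiv\ell$.

Fix an input and an oracle, and let $c_j$ code the configuration at time $j$. The *history* $h=c_0c_1\cdots c_{|\ell|-1}$ has the length of $d\times\ell$ and ends with the halting configuration. Let $\Phi(\vec x,u)$ be the $\Sigma^b_0$-formula

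$$u1\subseteq\langle q_0,\vec x,\epsilon,\dots,\epsilon\rangle\ \vee\ \bigvee_{\text{rules}}\exists v,i,\vec r\subseteq^*u.\Big(v\equiv d\times i\wedge E\wedge v\langle\vec s\,\rangle\subseteq u\wedge u1\subseteq v\langle\vec s\,\rangle\langle\vec s\,'\rangle\Big).$$

We claim that, for each proper prefix $u$ of $h$, the formula $\Phi(u)$ holds in $\mathbb S_\omega$ exactly when $u1\subseteq h$. Let $jN\le|u|<(j+1)N$.

If $j=0$, the disjuncts for the rules fail, since they require $|u|\ge N$. The first disjunct says $u1\subseteq c_0$, as required.

If $j>0$, the first disjunct fails, since $|u1|>N$. In the others, $|v|$ is a multiple of $N$ with $|v|+N\le|u|<|v|+2N$, so $|v|=(j-1)N$. Therefore $v=c_0\cdots c_{j-2}$ and $\langle\vec s\,\rangle=c_{j-1}$. By determinism $\langle\vec s\,'\rangle=c_j$, and hence $u1\subseteq h$. Conversely, if $u1\subseteq h$, take this $v$, the rule applied to $c_{j-1}$, and a prefix $i$ of $u$ of length $j-1$. All the required witnesses are subwords of $u$. This proves the claim.

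Thus $h$ satisfies $\mathrm{Gen}$, and by Lemma 5.1 it is the only string of its length that does.

**Reading the Output.** The formula

$$O(w,y):=\ \exists v\subseteq^*w.\exists p\subseteq^*0\times\ell.\,(w=vp1y\wedge p1y\equiv\ell)$$

holds for $w=h$ exactly when $y$ is the output, which is a subword of $h$. To avoid proving anything about $O$ in $\mathsf{RS}$, we give it a default value:

$$U(w,y):=\ (\exists y'\subseteq^*w.\,y'=y)\wedge O(w,y)\wedge\forall y'\subseteq^*w.\,(O(w,y')\to y'=y),$$

$$\mathrm{Out}(w,y):=\ U(w,y)\vee\big(y=\epsilon\wedge\neg\exists y'\subseteq^*w.\,U(w,y')\big).$$

Both formulas are $\Sigma^b_0$. By logic alone, at most one $y$ satisfies $U(w,y)$, and any such $y$ is a subword of $w$. Hence $\forall w.\exists!y.\mathrm{Out}(w,y)$ is logically valid. Now put

$$G(\vec x,y):=\ \exists w\preceq d\times\ell.\,\big(w\equiv d\times\ell\wedge\mathrm{Gen}(w)\wedge\mathrm{Out}(w,y)\big).$$

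This formula is $\Sigma^b_1$. By Lemma 5.1, and since $w\equiv z$ provably implies $w\preceq z$, we have $\mathsf{RS}\vdash\forall\vec x.\exists!y.G$. In $\mathbb S_\omega$, the unique $w$ is the history and the unique $y$ is the output. So (1) holds. This proves Lemma 3.3 and completes the proof of Theorem 3.1. ∎

## 6 On the Known Proofs of Witnessing

The proof in [2], developed also in [3], adapts the realizability argument of Cook and Urquhart [11]. Shorter proofs of Theorem 3.1 can be assembled from other proofs of Buss's theorem, so these are the appropriate comparison.

The proof-theoretic route [7] eliminates free cuts, defines a witnessing predicate, and builds a function for each inference rule. Saitou [15] has recently followed it for theories of strings over general structures. Buss [8] gave another proof through translations into propositional logic. Section 4 needs no proof calculus, normal form for derivations, or analysis of rules.

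The shortest route we know is the model-theoretic one of Zambella [16], in the form given by Avigad [5]. It starts with a universal theory having symbols for all polytime functions, constructs a Herbrand-saturated model, and shows that this model satisfies induction by iterating witnessing terms. It then concludes by Herbrand's theorem. Section 4 keeps only that last step and applies it directly to the Skolemized axioms. The auxiliary theory, the saturation construction and the conservation argument are replaced by one loop and one induction on terms.

In the other direction, the usual proofs formalize a coding of sequences or computations and verify its properties inside the theory [2, 7, 12, 15]. Here the only formal work is Lemma 5.1, which does not depend on the machine.

The classical arguments also show that the extracted function is *provably* correct in a suitable theory. Lemma 3.2 gives correctness in every $\mathbb S_\omega$, which is all that Theorem 3.1 asserts or needs.

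## 7 Conclusion

The characterization of polytime random functions follows from two elementary observations. A fixed Skolem term has only polynomially many values while a table of witnesses grows, and a string generated bit by bit is provably unique whatever the generating rule means. Randomness enters only through the sampling lemma. The characterizations of $\mathbf{PP}$ and $\mathbf{BPP}$ in [2, Section 4] can now be based on this proof.

**Future Work.** Our algorithm's running time is controlled by a Herbrand disjunction, which may be far larger than the derivation. It would be interesting to know whether the table can be maintained directly on the derivation, with a useful bound on the degree of the polynomial.

## A The Function Algebra $\mathcal{POR}$

We suppress the oracle argument. The class $\mathcal{POR}$ of [2] is generated from the constant $\epsilon$, the projections, the successors $x\mapsto xb$, the query function $x\mapsto\omega(x)$, and the conditional

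$$C(\epsilon,y,z_0,z_1)=y,\qquad C(xb,y,z_0,z_1)=z_b.$$

It is closed under composition and under bounded recursion on notation,

$$f(\vec x,\epsilon)=f_0(\vec x),\qquad f(\vec x,yb)=h_b(\vec x,y,f(\vec x,y))|_{t(\vec x,y)},$$

where $|_t$ truncates to the length of an $\mathcal{RL}$-term $t$.

**Proposition A.1.** *For $g:\mathbb S^k\times\mathbb O\to\mathbb S$, the following are equivalent:*

1. *some $\Sigma^b_1$-formula $G$ satisfies (1) and $\mathsf{RS}\vdash\forall\vec x.\exists!y.G$;*
2. *$g$ is a polytime oracle function;*
3. *$g\in\mathcal{POR}$.*

*Proof.* The first two conditions are equivalent by Lemmas 3.2 and 3.3, as in the proof of Theorem 3.1. The third implies the second by induction on definitions: a recursion has $|y|$ stages, and truncation keeps their values of polynomial length.

For the remaining implication, direct bounded recursions define concatenation, $\times$, deletion of the last bit, deletion of the last $|v|$ bits, and reversal. Call a predicate *available* if its characteristic function is in $\mathcal{POR}$. Using $C$, available predicates are closed under Boolean operations and can be used in definitions by cases.

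For available $P$, a recursion on $y$ finds a prefix of $y$ satisfying $P$, if there is one. Start with $\epsilon$, and at $yb$ return $yb$ if $P(yb)$ holds and the previous value otherwise. This gives closure under quantification over prefixes. The subwords of $y$ are the reversals of prefixes of reversals of prefixes of $y$. So two nested searches find a subword satisfying $P$, if there is one.

Equality is available. Indeed, $x=y$ holds exactly when, for every prefix $v$ of $xy$, deleting the last $|v|$ bits from $x$ and from $y$ leaves strings that are both empty or end in the same bit. Next, $x\subseteq y$ says that some prefix of $y$ equals $x$, and $\mathtt{Flip}$ is given by the query function. Hence all $\Sigma^b_0$-formulas define available predicates.

Finally, let $g$ be a polytime oracle function, and take $\Phi,O,d,\ell$ from Section 5. Let $\chi_\Phi$ be the characteristic function of $\Phi$, and define

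$$W(\epsilon)=\epsilon,\qquad W(zb)=W(z)\,\chi_\Phi(W(z)).$$

This recursion is bounded by $z1$, and $W(d\times\ell)$ is the history. Searching its subwords for the one satisfying $O$ computes $g$. ∎

Proposition A.1 contains Theorem 3.1 of [2]. Together with our Lemma 3.4, it also yields Lemma 3.3 of [2], which relates $\mathcal{POR}$ to $\mathbf{RFP}$.
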